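\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cone}{\overline{c}_{1}^{2}}
\newcommand{\ctwo}{\overline{c}_{2}}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\newcommand{\one}{\mathbf{1}}

\title[Maximality of the slope $14/5$]{On the maximality of the logarithmic Chern slope $14/5$ on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
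We prove a quadratic Hirzebruch-type inequality for transversal arrangements of $n$ smooth rational curves on complex K3 surfaces. It implies that the logarithmic Chern slope is at most $14/5$ for every $n\notin\{25,26,27\}$, with no condition on the intersections. Equality occurs for $n=24$ and for $n=28$. For the three remaining values of $n$ we reduce the question to four numerical cases and bound the slope by $31/11<2.82$. Finally, we prove that $14/5$ is the exact maximum over all line arrangements on the Schur quartic.
\end{abstract}

\maketitle

\section{Introduction}

An arrangement $C$ of curves on a surface has two logarithmic Chern numbers, and a basic question of geography is how large the slope $E(C)=\cone/\ctwo$ can be. Naskr\k{e}cki and Pokora asked in \cite{NP24} whether $8/3$ is an upper bound for arrangements of rational curves. In \cite[Theorem~1.2]{NP26} they found an arrangement $D$ of $24$ lines with $E(D)=14/5$ on the Schur quartic
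\[
 X=\{x_0^4-x_0x_1^3=x_2^4-x_2x_3^3\}\subset\PP^3,
\]
and they were led to the following problem.

\begin{problem}[{\cite[Section~9]{NP26}}]\label{prob}
Is $14/5$ the maximal slope
\begin{enumerate}[label=\textup{(\arabic*)}]
\item among line arrangements on the Schur quartic?
\item among transversal arrangements of smooth rational curves on K3 surfaces?
\end{enumerate}
\end{problem}

Write $C=C_1+\cdots+C_n$. Let $t_r$ be the number of $r$-fold points of $C$. Let $d_i$ count the double points on $C_i$, and let $k_i$ count the points of higher multiplicity on $C_i$. The bound $E(C)\le14/5$ is proved in \cite[Theorem~1.3]{NP26} under two hypotheses: $n\le24$, and $2d_i+k_i\ge4$ for all $i$. For question~(1) that paper gives numerical evidence. The symmetries and geometry of $D$ have since been studied in \cite{DP,Hohn,Nur}, but to our knowledge no general upper bound smaller than the Miyaoka--Sakai constant $3$ was available.

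We remove the second hypothesis entirely, and the first one except for three values of $n$.

\begin{theorem}\label{thm:main}
Let $C$ be a transversal arrangement of $n$ smooth rational curves on a complex projective K3 surface, with $\ctwo>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\notin\{25,26,27\}$, then $E(C)\le14/5$. Equality holds if and only if $n\in\{24,28\}$, all singular points are double or triple, and $2d_i+k_i=n/2-8$ for every $i$. Both values of $n$ occur.
\item If $E(C)>14/5$, then all singular points are double or triple, and
\[
 (n,\,4t_2+3t_3)\in\{(25,113),\ (26,130),\ (26,131),\ (27,149)\}.
\]
\item In all cases $E(C)\le31/11$.
\item If $n\le20$ or $n\ge55$, then $E(C)\le8/3$.
\end{enumerate}
\end{theorem}

None of the numbers $113,130,131,149$ is divisible by $3$ or by $4$. Hence $E(C)\le14/5$ for every $n$ if $C$ has no double point or no triple point, and the bound is attained in both classes. On the Schur quartic we can exclude all four cases, which settles Problem~\ref{prob}(1).

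\begin{theorem}\label{thm:schur}
Every line arrangement on the Schur quartic satisfies $5\cone\le14\ctwo$. Thus the maximal slope of such an arrangement is $14/5$.
\end{theorem}

We do not exclude the four cases on an arbitrary K3 surface. Problem~\ref{prob}(2) therefore remains open for $n=25,26,27$; see Section~\ref{sec:questions}.

The main tool is the inequality
\[
 t_2+\frac34t_3\ \ge\ \frac{n(n-16)}8+\sum_{r\ge5}(r-4)t_r\qquad(n\ge24)
\]
of Theorem~\ref{thm:hirz}. It strengthens the inequalities of \cite[Theorem~2.1]{LP} and \cite[Theorem~6.2]{NP26}, which are linear in $n$. As in \cite{NP26}, we apply Langer's inequality \cite{Langer} on a blow-up, but we give the curves the weight $24/n$ instead of $1$. Treating the weights as variables is an idea of Hirzebruch and H\"ofer \cite{BHH}. Optimization over a common weight was used for plane curves in \cite{Langer,Pokora} and for counting rational curves in \cite{Miyaoka}. The exceptional cases are treated by perturbing the weights and by the Hodge index theorem. No proof below uses a computer search.

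\section{Logarithmic setup}

All surfaces are complex and projective.

\begin{definition}
A \emph{transversal arrangement} of smooth rational curves on a K3 surface $S$ is a sum $C=C_1+\cdots+C_n$ of distinct smooth rational curves, any two of which are transversal at each common point. We do not require $C$ to be connected.
\end{definition}

Let $Y\to S$ be the blow-up of the points of multiplicity at least three, and let $B$ be the reduced total transform of $C$. Put $\cone=(K_Y+B)^2$ and $\ctwo=e(S\setminus C)$. By \cite[Proposition~2.2]{NP26}, whose proof does not use connectedness,
\[
 \cone=-2n+\sum_{r\ge2}(3r-4)t_r,\qquad
 \ctwo=24-2n+\sum_{r\ge2}(r-1)t_r .
\]
Consequently
\begin{align}
 \Phi:=5\cone-14\ctwo&=18n-336-\sum_{r\ge2}(6-r)t_r,\label{eq:Phi}\\
 3\cone-8\ctwo&=10n-192-\sum_{r\ge2}(4-r)t_r.\label{eq:83}
\end{align}

Let $Z$ be a smooth surface and $\Delta=\sum a_j\Delta_j$ a $\mathbb Q$-divisor with $0\le a_j\le1$. Langer's number $\eorb(Z,\Delta)$ is a weighted Euler characteristic of $Z$. A point outside $\Delta$ has weight $1$, and a smooth point of the support lying on $\Delta_j$ has weight $1-a_j$. The weight of a singular point $p$ of the support is a local analytic invariant $\eorb(p;Z,\Delta)$. At a node of $\Delta_j+\Delta_k$ lying on no other component, it equals $(1-a_j)(1-a_k)$; see \cite[Definition~3.4 and Theorem~8.7]{Langer}.

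\begin{theorem}[Langer, {\cite[Theorem~0.1 and (0.2.3)]{Langer}}]\label{thm:langer}
Assume that $(Z,\Delta)$ is log canonical. Then
\[
 \eorb(p;Z,\Delta)\le\bigl(1-\tfrac12\operatorname{mult}_p\Delta\bigr)^2
\]
at every point $p$. If a multiple of $K_Z+\Delta$ is effective, then $(K_Z+\Delta)^2\le3\eorb(Z,\Delta)$.
\end{theorem}

Nefness of $K_Z+\Delta$ is not assumed here, and for this reason we need no intersection condition.

\section{A quadratic Hirzebruch-type inequality}

Give each curve $C_i$ a weight $a_i\in[0,1]$. For a singular point $p$ of $C$, of multiplicity $r_p$, put
\[
 A_p=\sum_{C_i\ni p}a_i,\qquad N_p=\sum_{C_i\ni p}a_i^2,
\]
and
\[
 \psi_p(a)=\begin{cases}
 a_ia_j&\text{if } r_p=2 \text{ and } p\in C_i\cap C_j,\\
 N_p-\frac14A_p^2&\text{if } r_p\ge3 \text{ and } A_p\le4,\\
 N_p-2A_p+4&\text{if } A_p\ge4.
 \end{cases}
\]

\begin{proposition}\label{prop:weights}
For every $a\in[0,1]^n$ one has
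\[
 Q(a):=72-6\sum_ia_i+2\sum_ia_i^2+\sum_p\psi_p(a)\ \ge\ 0 .
\]
\end{proposition}

\begin{proof}
By continuity we may take the $a_i$ positive and rational. Let $\pi\colon Z\to S$ be the blow-up of the points with $A_p>2$, with exceptional curves $E_p$ and strict transforms $C_i'$. Put
\[
 b_p=\min\{1,\tfrac12A_p-1\},\qquad
 \Delta=\sum_ia_iC_i'+\sum_{A_p>2}(1-b_p)E_p .
\]
The singular points of the support of $\Delta$ are ordinary, and $\Delta$ has multiplicity at most $2$ at each of them. So the pair is log canonical. Since $K_Z=\sum E_p$, the divisor $K_Z+\Delta$ is effective. It equals $\pi^*(\sum a_iC_i)-\sum(A_p+b_p-2)E_p$, whence
\[
 (K_Z+\Delta)^2=-2\sum_ia_i^2+\sum_p(A_p^2-N_p)-\sum_{A_p>2}(A_p+b_p-2)^2 .
\]
If $\varepsilon_p$ denotes the weighted Euler characteristic of $\pi^{-1}(p)$, then
\[
 \eorb(Z,\Delta)=24-2\sum_ia_i+\sum_p(A_p-1+\varepsilon_p).
\]
Thus $3\eorb(Z,\Delta)-(K_Z+\Delta)^2$ is the sum of $72-6\sum a_i+2\sum a_i^2$ and one term for each $p$. By Theorem~\ref{thm:langer} it suffices to bound this term from above by $\psi_p$.

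If $A_p\le2$, the term is $3(A_p-1+\varepsilon_p)-A_p^2+N_p$. At a node it equals $a_ia_j$. Otherwise $\varepsilon_p\le(1-A_p/2)^2$, and the term is at most $N_p-A_p^2/4$.

If $A_p>2$, then $\varepsilon_p=b_p(2-r_p)+b_p(r_p-A_p)=b_p(2-A_p)$, and the term is
\[
 N_p-A_p+1-b_p(A_p-2)+b_p^2 .
\]
For our choice of $b_p$ this equals $\psi_p$.
\end{proof}

\begin{theorem}\label{thm:hirz}
Put $\Sigma=t_2+\frac34t_3-\sum_{r\ge5}(r-4)t_r$. Then $\Sigma\ge4n-72$ for every $n$, and
\begin{equation}\label{eq:hirz}
 \Sigma\ge\frac{n(n-16)}8\qquad\text{for } n\ge24 .
\end{equation}
\end{theorem}

\begin{proof}
Give all curves the same weight $a\in(0,1]$. Then $\psi_p=a^2$ at a double point and $\psi_p=\frac34a^2$ at a triple point. At a point of multiplicity $r\ge4$ one has
\[
 a^2(4-r)-\psi_p=\begin{cases}
 \frac14a^2(r-4)^2&\text{if } ra\le4,\\
 2(1-a)(ra-2-2a)&\text{if } ra\ge4,
 \end{cases}
\]
which is non-negative. Proposition~\ref{prop:weights} therefore gives
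\[
 72-6an+a^2(2n+\Sigma)\ge0 .
\]
Taking $a=1$ and $a=24/n$ yields the two assertions.
\end{proof}

\begin{example}\label{ex:28}
Consider the elliptic modular surface of $\Gamma_1(7)$,
\[
 y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2 .
\]
Its discriminant is $t^7(t-1)^7(t^3-8t^2+5t+1)$. It is a K3 surface with fibers of type $I_7$ over $0,1,\infty$, and the section $(0,0)$ has order $7$. Let $C$ consist of the $21$ components of these fibers and the $7$ multiples of this section. Torsion sections are pairwise disjoint in characteristic zero, and a section crosses each fiber transversally at a smooth point. Hence $C$ is connected and nodal, with $n=28$ and $t_2=21+21=42$. We get
\[
 \cone=28,\qquad\ctwo=10,\qquad E(C)=\frac{14}5 .
\]
The configuration itself is not new: this surface and its $28$ curves are studied in \cite{Naruki,Ujikawa}.
\end{example}

\begin{remark}
Inequality \eqref{eq:hirz} is an equality for $D$ and for Example~\ref{ex:28}. It is also an equality for the $48$ lines of the first kind on $X$ and for all $64$ lines on $X$, where $(t_2,t_3,t_4)=(144,64,0)$ and $(336,64,8)$, respectively \cite{LP,NP26}.
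\end{remark}

\section{Extremality of the slope}

\subsection{Reduction to four numerical cases}

Put $T=4t_2+3t_3$. If $C$ has only double and triple points, then $T=\sum_i(2d_i+k_i)$. In that case $Q$ is a quadratic polynomial on $[0,1]^n$, and
\begin{equation}\label{eq:grad}
 \frac{\partial Q}{\partial a_i}(a,\ldots,a)=-6+a\bigl(4+d_i+\tfrac12k_i\bigr).
\end{equation}

\begin{lemma}\label{lem:equality}
Assume that $n\ge24$, that $C$ has only double and triple points, and that \eqref{eq:hirz} is an equality. Then $2d_i+k_i=n/2-8$ for every $i$.
\end{lemma}

\begin{proof}
The function $Q$ vanishes when all weights are $24/n$, and it stays non-negative when one weight is decreased. So \eqref{eq:grad} is non-positive for $a=24/n$, that is, $2d_i+k_i\le n/2-8$. The sum of these inequalities is the assumed equality $T=n(n-16)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i), (ii)} and \textup{(iv)}]
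We have
\[
 \sum_{r\ge2}(6-r)t_r=4\Sigma+\sum_{r\ge4}(3r-10)t_r .
\]
Hence \eqref{eq:Phi} and Theorem~\ref{thm:hirz} give
\begin{equation}\label{eq:key}
 \Phi+\sum_{r\ge4}(3r-10)t_r\ \le\
 \begin{cases}
 2(n-24)&\text{if } n\le24,\\
 \frac12(n-24)(28-n)&\text{if } n\ge24.
 \end{cases}
\end{equation}
The right-hand side is negative for $n<24$ and $n>28$, and it vanishes for $n=24,28$. This proves the bound in (i). If $\Phi=0$ in (i), then $n\in\{24,28\}$, $t_r=0$ for $r\ge4$, and Lemma~\ref{lem:equality} applies. Conversely, the conditions in (i) give $(n,T)=(24,96)$ or $(28,168)$, so $\Phi=0$. They are realized by $D$ and by Example~\ref{ex:28}.

For $n=25,26,27$ the right-hand side of \eqref{eq:key} equals $\frac32,2,\frac32$. Suppose that the integer $\Phi$ is positive. Since $3r-10\ge2$ for $r\ge4$, all singular points are double or triple. Moreover, $\Phi=1$ or $(n,\Phi)=(26,2)$. Now $T=18n-336-\Phi$ gives (ii).

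Finally, $\sum_{r\ge2}(4-r)t_r\ge\frac43\Sigma$. By \eqref{eq:83}, the integer $3\cone-8\ctwo$ is at most $\frac{14}3n-96<0$ for $n\le20$. For $n\ge55$ it is at most $10n-192-\frac16n(n-16)\le\frac12$. This proves (iv).
\end{proof}

\subsection{A bound in the four cases}

\begin{proposition}\label{prop:four}
In the cases of Theorem~\ref{thm:main}\textup{(ii)} the following bounds hold.
\[
\begin{array}{ccccc}
\toprule
(n,T)&(25,113)&(26,130)&(26,131)&(27,149)\\
\midrule
\Phi&1&2&1&1\\
t_3&\ge7&\ge14&\ge5&\ge3\\
\ctwo&\ge11&\ge22&\ge11&\ge11\\
\bottomrule
\end{array}
\]
\end{proposition}

\begin{proof}
Since $\ctwo=24-2n+(T+5t_3)/4$, it suffices to bound $t_3$. In the four cases $t_3\equiv3,2,1,3\pmod4$, respectively, which settles the last one.

\emph{The case $(26,130)$.} Lemma~\ref{lem:equality} gives $2d_i+k_i=5$. Thus every $k_i$ is odd, so $3t_3\ge26$ and $t_3\ge10$. Suppose that $t_3=10$. Then
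\[
 \sum_i(k_i-1)=4,\qquad C\cdot C_i=d_i+2k_i-2=2+\tfrac32(k_i-1).
\]
At most six triple points lie on curves with $k_i>1$. Choose another triple point, and let $F$ be the sum of the three curves through it. Then $F^2\ge0$ and $F\cdot C=6$.

Write $C=F+G+V$, where $V$ consists of the components disjoint from $F$. As $F\cdot G\le6$, the divisor $G$ has at most $6$ components and $V$ has at least $17$. Therefore
\[
 V\cdot C\ge34,\qquad V\cdot G\le\sum_{C_i\le G}(C\cdot C_i+2)\le24+6=30 .
\]
So $V^2>0$, while $V\cdot F=0$ and $F^2\ge0$. Since $F$ is effective and non-zero, this contradicts the Hodge index theorem.

\emph{The cases $(25,113)$ and $(26,131)$.} We must exclude $t_3=3$ and $t_3=1$, respectively. Consider the quadratic form
\[
 q(y)=16\sum_iy_i^2+8\sum_p\psi_p(y)-\Bigl(\sum_iy_i\Bigr)^2,
\]
and write $q(\cdot,\cdot)$ for the symmetric bilinear form with $q(y,y)=q(y)$. One has $q=8Q$ on the hyperplane $\sum y_i=24$. By rescaling, Proposition~\ref{prop:weights} shows that $q(y)\ge0$ whenever $y\in[0,1]^n$ and $\sum y_i\ge24$.

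Let $\one=(1,\ldots,1)$ and let $e_i$ be the coordinate vectors. Put
\[
 s_i=q(\one,e_i)=16+4d_i+2k_i-n,\qquad \eta=q(\one)=\sum_is_i .
\]
Then $\eta=1$ for $n=25$ and $\eta=2$ for $n=26$. Let $P=\{i:s_i>0\}$, let $v$ be its indicator vector, and put $\sigma=\sum_{i\in P}s_i=q(\one,v)$. Since $s_i\equiv n\pmod2$, we have $\sigma\ge\eta|P|$. Hence $y=\one-(\eta/\sigma)v$ lies in $[0,1]^n$ and has sum at least $n-\eta=24$. The inequality $q(y)\ge0$ reads $\sigma^2\le\eta\,q(v)$.

Now $q(v)=\sigma-q(v,\one-v)$. To $q(v,\one-v)$ a double point contributes $0$ or $4$, a triple point contributes $0$ or $-4$, and the last term of $q$ contributes $-|P|(n-|P|)$. It follows that
\begin{equation}\label{eq:sigma}
 \sigma^2\le\eta\bigl(\sigma+4t_3+\tfrac14n^2\bigr).
\end{equation}
Note also that $\sum|s_i|=2\sigma-\eta$.

If $n=26$ and $t_3=1$, then \eqref{eq:sigma} gives $\sigma\le19$, so $\sum|s_i|\le36$. But $23$ curves have $k_i=0$, and each of them has $|s_i|\ge2$, a contradiction.

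If $n=25$ and $t_3=3$, then \eqref{eq:sigma} gives $\sigma\le13$, so $\sum|s_i|\le25$. All $s_i$ are odd, hence they equal $\pm1$, and $13$ of them equal $1$. For these $13$ curves $k_i$ is odd, which contradicts $\sum k_i=9$.
\end{proof}

In each of the four cases we obtain
\[
 E(C)=\frac{14}5+\frac{\Phi}{5\ctwo}\le\frac{14}5+\frac1{55}=\frac{31}{11}.
\]
This proves part (iii) and finishes the proof of Theorem~\ref{thm:main}.

\section{Line arrangements on the Schur quartic}

\subsection{Incidence data}

Put $\varphi(x,y)=x^4-xy^3$, and call the four lines through the origin of $\CC^2$ on which $\varphi$ vanishes its \emph{roots}. Let $H$ be the hyperplane class of $X$. We use the following facts from \cite[Theorem~1.2 and Section~4]{NP26}.

The $64$ lines of $X$ form three divisors $D_0$, $D_1=D$ and $D_2$. The $16$ components of $D_0$ are the lines $\ell_{\rho\rho'}=\PP(\rho\oplus\rho')$, where $\rho,\rho'$ are roots. The other $48$ lines are the graphs of the elements of
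\[
 \mathcal G=\{g\in\mathrm{GL}_2(\CC):\varphi\circ g=\varphi\},
\]
and $\mathcal G$ is transitive on the roots. For $h=1,2$ the divisor $D_h\sim6H$ has $24$ lines. Its only singularities are $32$ triple points, four on each line. The divisors $D_1$ and $D_2$ meet only in double points of $D_1+D_2$.

\begin{lemma}\label{lem:inc}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The singularities of $D_0$ are eight quadruple points, two on each line. Every line of $D_1+D_2$ meets four lines of $D_0$.
\item A point common to two of $D_0,D_1,D_2$ lies on exactly two lines of $X$.
\item For $h=1,2$ there is a two-to-one map $p\mapsto\ell_p$ from the triple points of $D_h$ onto the lines of $D_0$. The six lines of $D_h$ meeting a line $\ell$ of $D_0$ are the lines through the two points $p$ with $\ell_p=\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines of $D_0$ meet only at the points $\PP(\rho\oplus0)$ and $\PP(0\oplus\rho')$, which lie on no graph. The graph of $g$ meets $\ell_{\rho\rho'}$ exactly when $g\rho=\rho'$. This gives (a).

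Comparing coefficients, we see that the stabilizer of the root $\{x=0\}$ consists of the matrices $\operatorname{diag}(\mu^{-3},\mu)$ with $\mu^{12}=1$. It acts faithfully on this root. By transitivity, two graphs never meet on $D_0$, and (b) follows.

The subgroup $\mathcal G_\rho$ of order $3$ in the stabilizer of $\rho$ fixes a non-zero vector, and $\rho$ is its other eigenline. So each coset $g\mathcal G_\rho$ gives three graphs through one point $p$, all meeting $\ell_p:=\ell_{\rho,g\rho}$. These $4\cdot16$ cosets account for all $64$ triple points of $D_1+D_2$, and each coset lies in a single $D_h$. The set $\{g:g\rho=\rho'\}$ is a union of cosets of $\mathcal G_\rho$. Since $D_h\cdot\ell_{\rho\rho'}=6$, exactly two of them lie in $D_h$, which proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:schur}}

Suppose that a line arrangement $C$ on $X$ has $\Phi\ge1$. By \eqref{eq:key}, we have $25\le n\le27$, there is no quadruple point, and $\Phi=18n-336-T$. Write $C=Z_0+Z_1+Z_2$, where $Z_h\le D_h$ has $n_h$ lines. By symmetry we may assume that $\delta:=n_1-n_2\ge0$. Lemma~\ref{lem:inc}(b) gives
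\begin{equation}\label{eq:split}
 T=\sum_{h=0}^2T(Z_h)+4(Z_0\cdot Z_1+Z_0\cdot Z_2+Z_1\cdot Z_2).
\end{equation}
A point on $j=0,1,2,3$ lines contributes $c(j)=0,0,4,3$ to $T$. Summing $c(j)\ge\frac32(j-1)$ over the singular points of $D_0$ and of $D_1$, we get
\begin{equation}\label{eq:easy}
 T(Z_0)\ge3n_0-12,\qquad T(Z_1)\ge6n_1-48 .
\end{equation}

For a triple point $p$ of $D_h$, $h=1,2$, let $j_p$ be the number of lines of $C$ through $p$. Let $z_p=1$ if $\ell_p$ belongs to $C$, and $z_p=0$ otherwise. Summing over the $32$ triple points of $D_h$, we have
\[
 \sum j_p=4n_h,\qquad \sum z_p=2n_0,\qquad Z_0\cdot Z_h=\sum z_pj_p,
\]
and $Z_h^2=\sum j_p(j_p-1)-2n_h$. The Hodge index theorem gives $(Z_1-Z_2)^2\le\delta^2/4$. As $Z_1\cdot Z_2\ge0$, for any $\theta\in[0,1]$ we obtain
\[
 4Z_1\cdot Z_2\ge\theta\bigl(2Z_1^2+2Z_2^2-\tfrac12\delta^2\bigr).
\]
Inserting this and the first inequality of \eqref{eq:easy} into \eqref{eq:split} yields
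\begin{equation}\label{eq:master}
 T\ge3n_0-12+W_1+W_2-\theta\bigl(4n_1+4n_2+\tfrac12\delta^2\bigr),
\end{equation}
where
\[
 W_h=\sum_{p\in\operatorname{Sing}D_h}\bigl(c(j_p)+2\theta j_p(j_p-1)+4z_pj_p\bigr)\ \ge\ 0 .
\]
If $4\le\lambda_h\le\frac32+6\theta$, then a check of $j_p=0,1,2,3$ shows that each summand is at least $\lambda_h(j_p-1)+4z_p$. Hence
\begin{equation}\label{eq:W}
 W_h\ge4\lambda_h(n_h-8)+8n_0 .
\end{equation}
We now show that $\Phi<1$ for every value of $\delta$.

\emph{Case $0\le\delta\le3$.} Take $\theta=\frac{13}{20}$ and $\lambda_1=\lambda_2=\frac{27}5$. Then \eqref{eq:master} and \eqref{eq:W} give $T\ge19n-\frac{1788}5-\frac{13}{40}\delta^2$, so
\[
 \Phi\le\tfrac{108}5+\tfrac{13}{40}\delta^2-n<0 .
\]

\emph{Case $4\le\delta\le10$.} Take $\theta=1$, $\lambda_1=\frac{15}2$ and $\lambda_2=4$. Then
\[
 T\ge19n-380+7\delta-\tfrac12\delta^2\ge19n-360,
\]
so $\Phi\le24-n<0$.

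\emph{Case $11\le\delta\le19$.} Take $\theta=1$ and $\lambda_1=\frac{15}2$, and use $W_2\ge0$. Then
\[
 T\ge11n-252+15\delta-\tfrac12\delta^2\ge11n-\tfrac{295}2,
\]
so $\Phi\le7n-\frac{377}2\le\frac12$.

\emph{Case $\delta\ge20$.} Put $u=24-n_1$ and $w=n_0+n_2$. Then $u+n_2\le4$ and $u+1\le w\le u+3$. Let $I=(D_1-Z_1)\cdot(Z_0+Z_2)$. Since $D_1\sim6H$, we have $Z_1\cdot(Z_0+Z_2)=6w-I$. By \eqref{eq:split} and \eqref{eq:easy}, $T\ge96-6u+4(6w-I)$, that is,
\[
 \Phi\le4I-12u-6w .
\]
If $u\le3$, then $w\le6$, and $4I\le4uw\le12u+6w$. If $u=4$, then $n_2=0$, so $I\le16$ by Lemma~\ref{lem:inc}(a), while $w\ge5$. Either way $\Phi\le0$.

Each case contradicts $\Phi\ge1$. Since $D$ has slope $14/5$, the theorem follows.\qed

\section{Further questions}\label{sec:questions}

By Theorem~\ref{thm:main}, the supremum of the slopes on K3 surfaces lies between $14/5$ and $31/11$. It is attained, because only finitely many values above $14/5$ are numerically possible. We expect it to be $14/5$. To prove this, one must exclude the four cases of Proposition~\ref{prop:four} on every K3 surface. Our general arguments do so only for the smallest values of $t_3$, and the proof of Theorem~\ref{thm:schur} depends on the incidences of the Schur quartic. The case $(26,130)$ is the most constrained, since there every curve must satisfy $2d_i+k_i=5$.

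It would also be interesting to classify the arrangements with $24$ or $28$ curves that attain equality in Theorem~\ref{thm:main}(i). For instance, we do not know whether there is one with $28$ curves and $56$ triple points.

\end{document}
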